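\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\title{High-dimensional random geometric graphs are born resilient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An $\alpha$-subgraph of a graph keeps at least an $\alpha$-proportion of the edges at every vertex. We prove hitting time theorems for such subgraphs in the random geometric graph process.

First, we consider Hamiltonicity. For every $\eps>0$ and every sufficiently large fixed dimension, as soon as the random geometric graph on the torus has minimum degree two, all its $(1/2+\eps)$-subgraphs are Hamiltonian. The constant $1/2$ is optimal.

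Second, we consider connectivity in $[0,1]^d$. There is an absolute constant $d_0$ such that, for all $d\ge d_0$ and $\eps>0$, all $(1/2+\eps)$-subgraphs are connected as soon as there are no isolated vertices. This solves a problem of Espuny D\'iaz, Lichev and Wesolek. The statement fails for $d=3$. Nevertheless, for every $d\geq3$, it suffices to exceed the connectivity threshold by a factor independent of $\eps$.
\end{abstract}
\maketitle

\section{Introduction}

Local resilience measures how many edges an adversary must delete at some vertex in order to destroy a property. A spanning subgraph $H\subseteq G$ is an \emph{$\alpha$-subgraph} if $d_H(v)\ge\alpha d_G(v)$ for all $v$. By Dirac's theorem, every $(1/2+\eps)$-subgraph of a large complete graph is Hamiltonian. No constant below $1/2$ works for any graph of large minimum degree, since Stiebitz~\cite{Sti} showed that such a graph has a disconnected $(1/2-o(1))$-subgraph.

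We study local resilience in random geometric graphs. Place $n$ independent uniform points in $[0,1]^d$ and join two of them if their Euclidean distance is at most $r$. This graph is denoted by $G_d(n,r)$, and its analogue on the torus $\R^d/\mathbb Z^d$ by $T_d(n,r)$. Keeping the points fixed and increasing $r$ gives the \emph{random geometric graph process}. We write $\theta=\theta_d$ for the volume of the unit ball. The dimension is always fixed, and a.a.s.\ means with probability tending to one as $n\to\infty$.

\subsection{Local resilience and Hamiltonicity}

Following Sudakov and Vu~\cite{SV}, Lee and Sudakov~\cite{LS} proved that a.a.s.\ all $(1/2+\eps)$-subgraphs of $G(n,p)$ are Hamiltonian when $p\ge C(\eps)\log n/n$. Montgomery~\cite{Mon} and Nenadov, Steger and Truji\'c~\cite{NST} showed that Hamiltonicity is in fact \emph{born resilient}: the conclusion holds in the random graph process from the moment the minimum degree reaches two.

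The random geometric graph also becomes Hamiltonian at that moment when $d\geq 2$~\cite{BBKMW,MPW}. Frieze~\cite[Problem~43]{Fri} asked about its resilience. Espuny D\'iaz, Lichev and Wesolek~\cite{ELW} conjectured that all $(1/2+\eps)$-subgraphs of $G_d(n,r)$ and $T_d(n,r)$ are a.a.s.\ Hamiltonian for $r\ge C(d,\eps)(\log n/n)^{1/d}$. For $r=o(1)$, they proved this with $1/2$ replaced by a constant which tends to $1$ exponentially fast in $d$. Lang, M\"uyesser, Schacht and Schildkraut~\cite{LMSS} proved the toroidal conjecture for $d=1$, disproved it for $d=2$, and asked for the correct threshold in higher dimensions.

We show that this threshold tends to $1/2$ as the dimension grows, and that the conclusion holds from the earliest possible moment.

\begin{theorem}\label{thm:ham}
For every $\eps\in(0,1/2]$ there is $d_0(\eps)$ such that, for every $d\ge d_0(\eps)$, a.a.s.\ the following holds simultaneously for all $r\le1/2$. If $T_d(n,r)$ has minimum degree at least two, then each of its $(1/2+\eps)$-subgraphs is Hamiltonian.
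\end{theorem}

In particular, the theorem applies when $n\theta r^d\ge\log n+2\log\log n$. Both the constant $1/2$ and the degree condition are optimal, and the counterexample in~\cite{LMSS} shows that a restriction on $d$ is needed.

\subsection{Connectivity}

Connectivity is born resilient in the random graph process~\cite{HT}. For $d\ge2$, the geometric process becomes connected when its last isolated vertex disappears~\cite{Pen}. It was proved in~\cite{ELW} that a.a.s.\ all $(1/2+\eps)$-subgraphs of $G_d(n,r)$ are connected for $r\ge C\eps^{-2/d}\sqrt d(\log n/n)^{1/d}$. The same paper shows that for $d\le2$ the constant must depend on $\eps$, so no hitting time theorem holds there. Problem~1.7 of~\cite{ELW} asks whether one holds in all sufficiently large dimensions. We answer this affirmatively.

\begin{theorem}\label{thm:conn}
There is an absolute constant $d_0$ such that, for all $d\ge d_0$ and $\eps\in(0,1/2]$, a.a.s.\ the following holds simultaneously for all $r$. If $G_d(n,r)$ has no isolated vertex, then each of its $(1/2+\eps)$-subgraphs is connected.
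\end{theorem}

It was also left open in~\cite{ELW} whether the dependence on $\eps$ can be removed for $d\ge3$. It can, and yet connectivity is not born resilient in dimension three.

\begin{theorem}\label{thm:free}
There is an absolute constant $C$ such that, for all $d\ge3$, $\eps\in(0,1/2]$ and $r\ge C\sqrt d(\log n/n)^{1/d}$, a.a.s.\ every $(1/2+\eps)$-subgraph of $G_d(n,r)$ is connected.
\end{theorem}

\begin{theorem}\label{thm:three}
There is $\eps>0$ such that, if $n\theta_3r^3=2\log n$, then a.a.s.\ $G_3(n,r)$ has no isolated vertex but has a disconnected $(1/2+\eps)$-subgraph.
\end{theorem}

Our values of $d_0$ are large, and we do not determine the least one in Theorem~\ref{thm:conn}. We also do not prove a version of Theorem~\ref{thm:ham} for the cube.

\subsection{More related work}

The optimal resilience of pseudorandom graphs was obtained in~\cite{DKLMPS}. That result requires a spectral gap, which our graphs lack when $r\to0$.

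The last stage of our proof of Theorem~\ref{thm:ham} is an absorption argument in the sense of~\cite{RRS}. Its layout is that of~\cite{LMSS}: a reservoir chosen by the local lemma, absorbers built on odd cycles (see also~\cite{MonT}), and matchings between random layers. The use of common neighbours of close vertices comes from~\cite{ELW}. The main new task is to supply the input to this argument at the hitting time, when the point set has holes as large as a neighbourhood and degrees range from $2$ to order $\log n$.

The proof of Lemma~\ref{lem:curv} is modelled on the Alexandrov--Bakelman--Pucci method, and the lemma is a nonlocal relative of Willmore's inequality. The construction for Theorem~\ref{thm:three} refines the annuli of~\cite{ELW}.

\subsection{Paper organisation}
Section~\ref{sec:prelim} contains estimates used throughout. We prove Theorem~\ref{thm:ham} in Section~\ref{sec:ham} and the other three theorems in Section~\ref{sec:conn}.

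\section{Notation and preliminary results}\label{sec:prelim}

Let $\Omega$ be the cube or the torus, $V$ the random point set, and $G(r)$ the graph with radius $r$. Balls $B(x,r)$ around points of $\Omega$ are intersected with $\Omega$, and $|\cdot|$ denotes volume or cardinality. We use the elementary bounds $\theta_{i-1}\le\sqrt i\,\theta_i$ and $\theta_d\ge(2/\sqrt d)^d$.

A \emph{constant} is independent of $n$ and $r$. A \emph{window} is a ball of radius $Kr$, where $K$ is an arbitrary constant. For $r\le1$, the \emph{boxes} are the cubes of side $1/\lfloor1/r\rfloor\in[r,2r]$ which tessellate $\Omega$.

We use the Chernoff--Hoeffding bounds and the symmetric local lemma~\cite{AS}. We also use the Brunn--Minkowski inequality $|A+B|^{1/d}\ge|A|^{1/d}+|B|^{1/d}$, and Pr\'ekopa's theorem that a linear functional of a uniform point of a convex body has a log-concave distribution function~\cite{Gar}.

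Call $w\colon\Omega\to[-K,K]$ \emph{$K$-simple} (at scale $r$) if it vanishes outside a ball of radius $Kr$ and $w(x)$ depends only on which of at most $K$ given convex sets contain $x$. These sets have diameter at most $Kr$, and on the torus they are projections of convex subsets of $\R^d$. We say that $w$ has \emph{type $j$} if its support lies within distance $Kr$ of a $j$-dimensional face of the cube. Every function has type $d$, including on the torus. \emph{Simple} means $K$-simple for a constant $K$, and a set is simple if its indicator is.

\begin{lemma}\label{lem:ent}
There is $K=K(n)\to\infty$ such that a.a.s., for all $r\in[(\log n/n)^{1/d}/K,\sqrt d]$ and all $K$-simple $w$ of type $j$,
\begin{equation}\label{eq:ent}
\sum_{v\in V}w(v)\le n\int_\Omega(e^w-1)+\frac jd\log n+\frac{nr^d}K.
\end{equation}
\end{lemma}

\begin{proof}
By diagonalisation we may take $K$ fixed. For a fixed bounded $w$,
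\begin{equation}\label{eq:mgf}
\EE\exp\sum_{v\in V}w(v)=\Big(1+\int(e^w-1)\Big)^n\le\exp\Big(n\int(e^w-1)\Big).
\end{equation}
Let $\gamma$ be small. For $r\in[s,2s)$, where $s$ is a power of two, use a grid of side between $\gamma s/2$ and $\gamma s$. Let $w^+$ be the supremum of $w$ on each grid cell, rounded up to a multiple of $\gamma$. Only $O(\gamma^{1-d})$ cells meet the boundary of one of the convex sets, so $\int(e^{w^+}-e^w)=O(\gamma s^d)$, with implied constants independent of $\gamma$.

For given $s$, functions of type $j$ give rise to $O_\gamma(n^{j/d})$ functions $w^+$. By \eqref{eq:mgf} and Markov's inequality, the probability that one of them satisfies
\[\sum_vw^+(v)\geq n\int(e^{w^+}-1)+\frac jd\log n+\gamma ns^d\]
is $O_\gamma(e^{-\gamma ns^d})$. These bounds sum to $o(1)$ over $s$.
\end{proof}

From now on we assume the conclusion of Lemma~\ref{lem:ent}. Since it is uniform, $w$ may depend on $V$ and on the adversary's subgraph.

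Next we record two volume estimates. Let $\mathcal O=[0,\infty)^d$, and put $\theta(x)=|B(x,1)\cap\mathcal O|$ for $x\in\mathcal O$. Let $z$ be uniform in the unit ball and $\psi(t)=\PP[|z_1|\le t]$. Conditioning on $(|z_i|)_i$ and applying Jensen's inequality gives
\begin{equation}\label{eq:vol}
\theta(x)=2^{-d}\theta\,\EE\,2^{|\{i:|z_i|\le x_i\}|}\ge2^{-d+\sum_i\psi(x_i)}\theta.
\end{equation}
The function $\psi$ is concave, $\psi(t)\ge\min\{t,1\}$, and $\psi(2/\sqrt d)\ge3/4$ by Chebyshev's inequality.

Let $u,v$ be at distance $Dr$, and write $D_*=\min\{D,1\}$. Let $\mathcal C$ be a union of coordinate orthants, and suppose that the translates of $\mathcal C\cap B(0,r)$ by $u$ and by $v$ lie in the domain (on the torus, assume $r\leq1/8$). If $\|z\|^2>(1-D_*^2)r^2$, then one of $\|z\pm(v-u)\|$ exceeds $r$. This bounds the symmetric difference of the two balls from below and gives
\begin{equation}\label{eq:two}
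|B(u,r)\cup B(v,r)|\ge\min\{|B(u,r)|,|B(v,r)|\}+\tfrac12\big(1-(1-D_*^2)^{d/2}\big)|\mathcal C\cap B(0,r)|.
\end{equation}

We now locate the hitting time and exclude small clusters. Put $\eta=2^{-50}$. Define $r_0$ and $\Lambda=nr_0^d$ by
\[\theta\Lambda=\log n-\log\log n\quad\text{(torus)},\qquad 2^{2-d}\theta\Lambda=\tfrac2d\log n-\big(d-2+\tfrac2d\big)\log\log n\quad\text{(cube)}.\]

\begin{lemma}\label{lem:small}
For $d\ge100$, a.a.s.\ the following hold.
\begin{enumerate}
\item[(i)] $G(r_0)$ has an isolated vertex.
\item[(ii)] If $u\ne v$ are vertices with $\|u-v\|\le\eta r_0$, then $B(u,r_0)\cup B(v,r_0)$ contains more than $20$ times as many vertices as $B(v,\|u-v\|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $r=r_0$. We first note that
\begin{equation}\label{eq:iso}
n\int_\Omega e^{-n|B(x,r)|}\,dx=O(\log n).
\end{equation}
On the torus this is immediate. In the cube, by \eqref{eq:vol}, the points with exactly $j$ coordinates in $[r,1-r]$ contribute $O(n(r/\Lambda)^{d-j}e^{-2^{j-d}\theta\Lambda})$. The expression in brackets is $\Theta(\log n)$ for $j=2$ and $o(1)$ otherwise.

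(i) On the torus let $R=\Omega$ and $\theta_*=\theta$. In the cube let $R=[0,r/\Lambda]^{d-2}\times[r,1-r]^2$ and $\theta_*=2^{2-d}\theta$. For $x\in R$ we have $n|B(x,r)|=\theta_*\Lambda+O(1)$. Hence the number $Y$ of isolated vertices in $R$ has mean $\Theta(\log n)$. Pairs at distance more than $2r$ contribute at most $(1+o(1))(\EE Y)^2$ to $\EE Y^2$. By \eqref{eq:two}, pairs at distance in $(r,2r]$ contribute $O(n|R|\Lambda e^{-3\theta_*\Lambda/2})=o(1)$. Chebyshev's inequality gives (i).

(ii) Fix $u,v$ at distance $Dr$ with $D\le\eta$. Let $Z$ and $A$ count the other vertices in the union and in the small ball, respectively. If (ii) fails for this pair, then $Z-20A\le38$. Put $x=2^{-d-4}D^2$. As in \eqref{eq:mgf}, the failure probability is at most
\[x^{-38}\EE x^{Z-20A}\le x^{-38}\exp\Big(-(n-2)\big[(1-x)|B(u,r)\cup B(v,r)|-x^{-19}\theta D^dr^d\big]\Big).\]
We have $x^{-19}D^d\le2^{-d-3}D^2$. By \eqref{eq:two} with a single orthant, the square bracket is therefore at least $\min\{|B(u,r)|,|B(v,r)|\}+2^{-d-2}\theta D^2r^d$. By \eqref{eq:iso}, the expected number of failing pairs is
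\[O\Big(\Lambda\log n\int_0^\eta D^{d-77}e^{-2^{-d-2}\theta\Lambda D^2}\,dD\Big)=O\big(\Lambda^{2-(d-76)/2}\big)=o(1).\qedhere\]
\end{proof}

Finally, suppose that at most $m<k$ sites of the grid $[k]^d$ are marked, where $d\geq2$. The \emph{skeleton} is the union of the axis-parallel hyperplanes containing no marked site. It misses at most $m^d$ sites. It is connected, because it contains a hyperplane in each direction and hyperplanes in different directions meet.

\section{Hamiltonicity}\label{sec:ham}

This section is devoted to Theorem~\ref{thm:ham}. By \eqref{eq:ent}, the total deviation from uniformity in a window is at most that of one empty ball. In high dimension this forces all but a small proportion of the vertices to behave typically, and we cover the others greedily by paths. We then show that typical vertices can be joined by short paths and that they span no cut much larger than a random one. These facts suffice for absorption.

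Put $\beta=\eps/10^4$ and $\kappa=e^{-3/\beta}$, and let $d$ be large in terms of $\eps$. Assume the conclusions of Lemma~\ref{lem:small} on the torus. Let $r\le1/2$ be such that $G=G(r)$ has minimum degree at least two, so that $r\ge r_0$. Let $H$ be a $(1/2+\eps)$-subgraph of $G$. Write $N=n\theta r^d$ and $\mu(A)=|A|/(\theta r^d)$. For simple $w$, inequality \eqref{eq:ent} reads
\begin{equation}\label{eq:E}
\sum_{v\in V}w(v)\le N\int(e^w-1)\,d\mu+\log n+o(N),\qquad\text{where }\log n\le(1+o(1))N.
\end{equation}

Put $\rho=\kappa/\sqrt d$. Choose a constant $\gamma\le\rho/4$ with $(1+2\gamma)^d-(1-2\gamma)^d\le\kappa$. Tessellate the torus with cubical \emph{cells} of diameter between $\gamma r/2$ and $\gamma r$. A cell $q$ is \emph{crowded} if it contains more than $N\mu(q)/\kappa$ vertices. A vertex is \emph{typical} if its degree in $G$ is $(1\pm\beta)N$ and its cell is not crowded.

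\subsection{Typical and atypical vertices}

\begin{lemma}\label{lem:typ}
\begin{enumerate}
\item[(a)] Every ball of radius $r$ contains at most $3N$ vertices.
\item[(b)] Every simple set $A$ with $\mu(A)\le\kappa$ contains at most $\beta N$ vertices.
\item[(c)] Every window contains at most $2\beta N$ atypical vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), apply \eqref{eq:E} to the indicator of the ball and to $(3/\beta)\one_A$.

For (c), let $A$ be the union of the crowded cells meeting the window, and let it contain $m$ vertices. Then $w=(3/\beta)\one_A$ gives $3m/\beta\le m+2N$, so $m\le\beta N$.

Next, fix a sign $\sigma$, and consider the vertices $v$ of the window with $\sigma(d_G(v)-N)>\beta N$. If there is one, then $w=(\sigma\beta/2)\one_{B(v,r)}$ shows that $N=O(\log n)$, so $r=o(1)$. Suppose that $k=\lceil9/\beta^2\rceil$ of them are pairwise at distance at least $r/2$. Any two of their balls intersect in $\mu$-measure at most $(15/16)^{d/2}$. Let $w$ be $\sigma\beta/2$ times the sum of the indicators of these balls. For large $d$,
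\[\int(e^w-1)\,d\mu\le k\Big(\frac{\sigma\beta}2+\frac{\beta^2}4\Big)+\frac12,\qquad\sum_vw(v)\ge kN\Big(\frac{\sigma\beta}2+\frac{\beta^2}2\Big)-k.\]
This contradicts \eqref{eq:E}. Hence the vertices of either sign are covered by at most $2k$ balls of radius $r/2$ in total. Their measure is at most $2k2^{-d}\le\kappa$, so (b) completes the proof.
\end{proof}

\begin{lemma}\label{lem:cut}
Any two disjoint sets $I,J$ of typical vertices satisfy $e_G(I,J)\le(1/4+\beta)N(|I|+|J|)$.
\end{lemma}

\begin{proof}
Averaging over balls of radius $r$ is an operator on $L^2(\Omega)$. Its eigenvalues have the form $\EE\cos(tz_1)$, where $z$ is uniform in the unit ball. As $d\to\infty$, the density of $\sqrt d\,z_1$ converges pointwise, and hence in $L^1$, to the Gaussian density, whose Fourier transform is positive. So for large $d$ all eigenvalues are at least $-\beta\kappa$.

Put $a=\one_I-\one_J$ and $m=|I|+|J|$. Let $f$ equal $|q|^{-1}\sum_{v\in q}a(v)$ on each cell $q$. No crowded cell meets $I\cup J$, so $\int f^2\le mn/\kappa$. Therefore
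\[\iint f(x)f(y)\one_{\|x-y\|\le r}\,dx\,dy\ge-\beta Nm.\]
This integral differs from $\sum_{u,v}a(u)a(v)\one_{\|u-v\|\le r}$ only through pairs at distance $(1\pm2\gamma)r$, by at most $1$ for each ordered pair. By Lemma~\ref{lem:typ}(b), there are at most $\beta Nm$ such pairs. Thus
\[m+2e_G(I)+2e_G(J)-2e_G(I,J)\ge-2\beta Nm.\]
Summing degrees gives $2e_G(I)+2e_G(J)+2e_G(I,J)\le(1+\beta)Nm$. Subtracting proves the lemma.
\end{proof}

\begin{lemma}\label{lem:forest}
$H$ contains a union $F$ of disjoint paths such that every atypical vertex is an internal vertex of one of them, and every window contains at most $6\beta N$ vertices of $F$.
\end{lemma}

\begin{proof}
Order the atypical vertices by increasing degree in $G$. Let $v$ be one of them, with degree $t$, and let $m$ be the number of earlier ones within distance $2r$ of $v$. We claim that $m\le t/10$.

For $t\ge N/100$, this follows from Lemma~\ref{lem:typ}(c). Suppose that $t<N/100$ and $m>t/10$. Applying \eqref{eq:E} to $-4\one_{B(v,r)}$ gives $N\le2\log n$, so $r\le2r_0$. Let $u$ be the farthest from $v$ among the $m$ vertices, and put $A=B(u,r)\cup B(v,r)$. Then $A$ contains at most $2t+2\le20(m+1)$ vertices, while $B(v,\|u-v\|)$ contains at least $m+1$. By Lemma~\ref{lem:small}(ii), $\|u-v\|>\eta r/2$. For large $d$, \eqref{eq:two} now gives $\mu(A)\ge1.4$. So \eqref{eq:E} with $w=-4\one_A$ yields
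\[-4(N/50+2)\le-1.37N+(1+o(1))N,\]
which is false. This proves the claim.

Process the atypical vertices in order. Join each one by edges of $H$ to vertices not used before, until it has degree two. Only unused vertices are attached, so we create no cycle and no vertex of degree three. When $v$ is processed, at most $3m$ of its neighbours have been used. If $m=0$, we need only $d_H(v)\ge2$, which holds because $d_H(v)>t/2\ge1$. If $m\ge1$, then $d_H(v)\ge5m\ge3m+2$. So the process succeeds. The bound on $F$ follows from Lemma~\ref{lem:typ}(c), applied to a slightly larger window.
\end{proof}

Fix such an $F$ and let $V_0=V\setminus V(F)$. All vertices of $V_0$ are typical, and
\begin{equation}\label{eq:deg}
\text{every typical vertex has at least $(1/2+3\eps/4)N$ $H$-neighbours in $V_0$.}
\end{equation}

\subsection{Connecting typical vertices}

A set of vertices is \emph{$c$-sparse} if it has at most $cN$ elements in each box.

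\begin{lemma}\label{lem:connect}
For every constant $K$ there are constants $\ell$ and $c>0$ with the following property. If $x\ne y$ are typical, $\|x-y\|\le Kr$, and $Z$ is $c$-sparse, then $H$ contains an $(x,y)$-path of even length at most $\ell$ whose internal vertices lie in $V_0\setminus Z$.
\end{lemma}

\begin{proof}
Add $x$ and $y$ to $Z$. The argument takes place in a window which does not depend on $Z$. Choosing $c$ last, we may therefore make the part of $Z$ in that window an arbitrarily small multiple of $N$.

Let $u,v$ be typical with $\|u-v\|\le\rho r$. Then $\mu(B(v,r)\setminus B(u,r))\le\rho\theta_{d-1}/\theta_d\le\kappa$. By Lemma~\ref{lem:typ}(b), they have at most $(1+3\beta)N$ neighbours in $G$ between them. By \eqref{eq:deg}, they have at least $\eps N$ common $H$-neighbours in $V_0$.

Call a cell $q$ \emph{poor} if it contains fewer than $N\mu(q)/100$ vertices of $V_0$, and \emph{rich} otherwise. Two cells are \emph{linked} if their distance is at most $\rho r/2$. Any two points in linked cells are within distance $\rho r$. Let $W_0(x)$ be the union of the rich cells containing an $H$-neighbour of $x$ in $V_0\setminus Z$.

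It suffices to join $W_0(x)$ to $W_0(y)$ by a bounded sequence of successively linked rich cells. Indeed, we can then choose distinct $x_1,\dots,x_k\in V_0\setminus Z$ with $xx_1,x_ky\in E(H)$ and $\|x_i-x_{i+1}\|\le\rho r$. Inserting common neighbours gives the path.

The poor cells meeting any window have total measure at most $15$. To see this, first consider those containing at most $N\mu(q)/2$ vertices in all. By \eqref{eq:E} with $w=-1/2$ on their union, they have measure at most $14$. Each other poor cell contains at least $N\mu(q)/3$ vertices of $F$, so these have measure at most $18\beta$. In particular, a window meets at most $m$ poor cells, where the constant $m$ does not depend on the radius of the window.

If $r$ is bounded away from zero, then $\log n=o(N)$. In that case \eqref{eq:E} shows that there are no atypical vertices and no poor cells, and we are done. So assume that $r$ is small enough for the windows below to embed in $\R^d$.

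By \eqref{eq:deg} and the bound on poor cells, $W_0(x)$ contains at least $N/4$ vertices. Its cells are not crowded, so $\mu(W_0(x))\ge\kappa/4$. Let $W_{i+1}(x)$ be the union of the rich cells linked to a cell of $W_i(x)$. The $(\rho r/2)$-neighbourhood of $W_i=W_i(x)$ is covered by $W_{i+1}$ and poor cells. The Brunn--Minkowski inequality gives
\[\mu(W_{i+1})+15\ge\big(\mu(W_i)^{1/d}+\rho/2\big)^d\ge\mu(W_i)+\kappa^2\sqrt d/8\ge\mu(W_i)+16.\]
Thus, for some constant $i$, both $W_i(x)$ and $W_i(y)$ have more than $m^d$ cells. Take a bounded cubical block of more than $m^d$ cells containing both sets, and mark its poor cells. Both sets meet the skeleton, which is connected and consists of rich cells.
\end{proof}

\subsection{Constructing the cycle}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
Let $\ell_1$ be given by Lemma~\ref{lem:connect} for $K=6\sqrt d$. Let $\ell\ge\ell_1$ and $c$ be constants which work both for that $K$ and for $K=\ell_1$. Choose $p>0$ small, and then an integer $L$ large. Implied constants in $O(\cdot)$ do not depend on $p$ or $L$.

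Every box contains $O(N)$ vertices by Lemma~\ref{lem:typ}(a). It has $\mu$-measure at least $1/\theta\ge10$, so \eqref{eq:E} with $w=-1$ on the box and Lemma~\ref{lem:forest} show that it contains at least $N$ vertices of $V_0$.

\smallskip\noindent\emph{Step 1: a reservoir.}
For each pair of typical vertices within distance $6\sqrt d\,r$, Lemma~\ref{lem:connect} greedily gives $\lfloor cN/\ell\rfloor$ internally disjoint paths of length at most $\ell$ through $V_0$. Include each vertex of $V_0$ in a set $R$ independently with probability $p$. We require that
\begin{enumerate}
\item[(R1)] each box contains at least $4d$ and at most $O(pN)$ vertices of $R$, and
\item[(R2)] for each such pair, at least $p^\ell cN/(3\ell)$ of its paths have their interior in $R$.
\end{enumerate}
The requirement for a given box or pair fails with probability exponentially small in $N$, and shares random variables with $O(N^2)$ others. Since $N\to\infty$, the local lemma provides such an $R$.

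\smallskip\noindent\emph{Step 2: absorbers.}
For each $v\in R$ in turn, choose an $H$-neighbour of $v$ and join it to $v$ by an even path of length at most $\ell_1$. This gives an odd cycle $va_1\ldots a_kb_k\ldots b_1v$. For each $i<k$, join $b_i$ to $a_{i+1}$ by a path $P_i$ of length at most $\ell$. All new vertices are chosen to be distinct and in $V_0\setminus R$. Each such structure has $O(1)$ vertices and lies within distance $O(r)$ of $v$. Hence the set of vertices to be avoided is always $O(p)$-sparse, and Lemma~\ref{lem:connect} applies. The paths
\[a_1a_2P_1b_1b_2P_2a_3a_4P_3b_3\ldots b_k\qquad\text{and}\qquad a_1vb_1P_1a_2a_3P_2b_2b_3P_3a_4\ldots b_k\]
have the same ends, and their vertex sets differ only in $v$. Call the first one $A_v$.

Let $V_1$ be the set of vertices of $V_0\setminus R$ on none of the $A_v$. Let $\mathcal P$ consist of the paths of $F$, the paths $A_v$, and the single vertices of $V_1$. These paths partition $V\setminus R$. The set $V'$ of their ends consists of typical vertices. By \eqref{eq:deg}, each vertex of $V'$ has at least $(1/2+\eps/2)N$ $H$-neighbours in $V_1$.

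\smallskip\noindent\emph{Step 3: a fractional matching.}
Put $b=1$ on $V_1$ and $b=1/2$ on $V'\setminus V_1$. We claim that the edges of $H[V']$ have weights $\omega(uv)\in[0,4/(\eps N)]$ with $\sum_v\omega(uv)=b(u)$ for all $u\in V'$.

Apply the max-flow min-cut theorem to the bipartite double cover of $H[V']$ and symmetrise. It then suffices to show that, for all $A,B\subseteq V'$,
\begin{equation}\label{eq:flow}
\frac4{\eps N}\,\big|\{(u,v)\in A\times B:uv\in E(H)\}\big|\ge b(A\cap B)-b(V'\setminus(A\cup B)).
\end{equation}
Let $I=A\cap B$ and $J=V_1\setminus(A\cup B)$. The right side is at most $|I|-|J|$, so assume $|I|>|J|$. The number of pairs on the left is at least $\sum_{u\in I}|N_H(u)\cap(V_1\setminus J)|$. By Lemma~\ref{lem:cut}, this is at least
\[(1/2+\eps/2)N|I|-(1/2+2\beta)N|I|\ge\eps N|I|/4.\]
This proves \eqref{eq:flow}.

\smallskip\noindent\emph{Step 4: a cover with few ends.}
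Give each path of $\mathcal P$ an independent uniform direction and an independent uniform layer in $[L]$. Suppose that $P$ ends at $u$, that $P'$ starts at $v$ and lies in the next layer, and that $uv\in E(H)$. Then we draw an arc $P\to P'$ of weight $L\omega(uv)/(b(u)b(v))$.

A vertex $v\in V'$ starts its path with probability $b(v)$. Hence, given the direction of $P$ and its layer $i<L$, the weight leaving $P$ has mean $1-O(1/N)$. It is a sum of $O(N)$ independent terms of size $O(L/N)$. The same holds for the weight entering a path in a layer $i>1$. By Hoeffding's inequality and the local lemma, we may assume that all these sums are $1\pm1/L$, and that each box contains $O(N/L)$ ends of paths in layers $1$ and $L$.

Dividing by $1+1/L$ gives a fractional matching between last vertices and first vertices. Its total deficiency on either side is $O(N/L)$ in each box. View it as a flow
\[\text{source}\to\text{boxes}\to\text{last vertices}\to\text{first vertices}\to\text{boxes}\to\text{sink}.\]
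By the integrality theorem for flows, there is an integral flow in which every value is rounded up or down. This is a matching which leaves $O(N/L)$ ends unmatched in each box. Layers increase along arcs, so the matching joins the paths of $\mathcal P$ into a family $\mathcal P'$ of disjoint paths. This family covers $V\setminus R$ and has $O(N/L)$ ends in each box.

\smallskip\noindent\emph{Step 5: closing the cycle.}
Form a multigraph on the boxes in which each path of $\mathcal P'$ is an edge between the boxes of its ends. Take a spanning tree of the adjacency graph of the boxes. Add each of its edges once or twice, so that all degrees become even. By (R1), we can represent each added edge by its own vertex of $R$, lying in one of its two boxes and regarded as a trivial path.

An Euler tour now orders and directs all the paths cyclically, so that each ends within distance $6\sqrt d\,r$ of the start of the next. There are $O(N/L)$ such gaps at each box. Close them one at a time using (R2). At any stage only $O(N/L)$ vertices of $R$ within distance $\ell r$ of the current gap have been used, so this succeeds when $L$ is large.

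The resulting cycle covers $V\setminus R$ and contains every $A_v$ as a subpath. For each $v\in R$ which it misses, replace $A_v$ by the path through $v$ from Step~2. This gives a Hamilton cycle of $H$.
\end{proof}

\section{Connectivity}\label{sec:conn}

We now work in the cube. A non-empty set $U\subseteq V$ is \emph{cohesive} if each of its vertices has at least half of its neighbours in $U$. We first show that a disconnected $(1/2+\eps)$-subgraph produces a cohesive set of diameter $O(r)$. An extreme vertex of such a set sees more volume outside the set than inside it, so the point density must deviate from its mean. We bound the cost of this deviation from below, independently of $\eps$, and compare it with \eqref{eq:ent}.

\subsection{Cohesive sets and their cost}

\begin{lemma}\label{lem:local}
For all $d\ge2$, $\eps\in(0,1/2]$ and $c>0$ there is $M$ such that a.a.s.\ the following holds for all $r\ge c(\log n/n)^{1/d}$. If $G(r)$ has a disconnected $(1/2+\eps)$-subgraph, then $r\le M(\log n/n)^{1/d}$ and $G(r)$ has a cohesive set of diameter at most $Mr$.
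\end{lemma}

\begin{proof}
We may assume $r\le\sqrt d$. Split $V$ into non-empty sides $S,T$ such that each vertex has at least a $(1/2+\eps)$-proportion of its neighbours on its own side. Take cells of diameter between $\gamma r/2$ and $\gamma r$, refining the boxes if $r\le1$. A cell $q$ is \emph{irregular} if the number of its vertices is outside $[n|q|/2,2n|q|]$.

Let $u,v$ lie in equal or adjacent cells, with no irregular cell within distance $2r$ of $u$. Put $X=N(u)\cup N(v)$. If $\gamma$ is small in terms of $d$ and $\eps$, then $|N(u)\triangle N(v)|\le\eps|X|$. So $u$ and $v$ are on the same side, since otherwise $|X|\ge(1/2+\eps)(2-\eps)|X|>|X|$.

Apply \eqref{eq:ent} with $w=1/2$ on the overfull cells and $w=-1/2$ on the underfull cells of a window. It shows that the window has at most $(10\log n+o(nr^d))/(n|q|)$ irregular cells. If $r>M(\log n/n)^{1/d}$ with $M$ large, there are none, and all vertices are on one side. This contradiction proves the first assertion, and in particular $r=o(1)$.

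Mark the boxes within distance $2r$ of an irregular cell. Each window contains at most $m$ marked boxes, where $m$ does not depend on its radius. Consider cubical blocks of $(2m+3)^d$ boxes. The vertices in the skeleton of a block are all on one side. Two blocks which differ by a unit shift have overlapping skeletons, as their union has an unmarked hyperplane parallel to the shift. So all skeletons are on the same side, say $T$.

Let $v\in S$, and take a block containing all boxes within $\ell_\infty$-distance $m+1$ of the box of $v$. A path from $v$ to a box at distance $m+1$ visits more than $m$ parallel hyperplanes of this block, so it meets $T$. Hence the component of $v$ in $G[S]$ has diameter $O(r)$. This component is cohesive.
\end{proof}

Let $U\subseteq\mathcal O$ be finite, with convex hull $\widehat U$, and let $j(U)$ be the number of coordinates in which all points of $U$ are at least $1$. For $\lambda\colon U\to[0,\infty)$, define
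\[w=(\one_{\widehat U}-\one_{\mathcal O\setminus\widehat U})\sum_{x\in U}\lambda(x)\one_{B(x,1)},\qquad\Phi(U,\lambda)=\int_{\mathcal O}(1-e^w).\]
We say that $\lambda$ is \emph{bounded} if its values and the size of its support are bounded by a constant.

Suppose that $r=o(1)$ and that $U$ is cohesive in $G(r)$, with diameter $O(r)$. Reflect the cube so that some point of $U$ lies in $[0,1/2]^d$, and rescale by $1/r$. Near $U$, the cube then coincides with $\mathcal O$. Cohesion gives $\sum_vw(v)\ge0$. If $\lambda$ is bounded, then $w$ is simple of type $j(U)$, so \eqref{eq:ent} yields
\begin{equation}\label{eq:budget}
\Phi(U,\lambda)\le\frac{j(U)}d\cdot\frac{\log n}{nr^d}+o(1).
\end{equation}

Write $p(x)=|B(x,1)\cap\widehat U|/\theta(x)$. If $\lambda$ is supported on points more than $2$ apart, then
\begin{equation}\label{eq:add}
\Phi(U,\lambda)=\sum_x\theta(x)\big[(1-p(x))(1-e^{-\lambda(x)})-p(x)(e^{\lambda(x)}-1)\big].
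\end{equation}

\begin{lemma}\label{lem:curv}
There is an absolute constant $c_0>0$ such that the following holds. Let $d\ge3$, let $U\subseteq\mathcal O$ be finite and non-empty, and let $g=(g_3,\dots,g_d)$ be a $0/1$ vector with $g_3=1$. Then there is $X\subseteq U$, with points more than $2$ apart, such that each $x\in X$ maximises $(\xi_1,\xi_2,g)\cdot x$ over $U$ for some $\xi\in[1,2]^2$. Moreover, there is $\lambda\colon X\to[0,1/2]$ with
\[\Phi(U,\lambda)\ge c_0d^{-9}\min_{x\in X}\theta(x).\]
\end{lemma}

\begin{proof}
Let $x(\xi)$ be the maximiser for $\xi$, with ties broken by a fixed order. Put $\rho=1/(360d)$. Suppose that $x=x(\xi)$ and $x'=x(\xi+\zeta)$ differ by at most $\rho$ in each of the first two coordinates, and that $\zeta_1\ge|\zeta_2|$ and $\zeta_1>0$. We claim that
\begin{equation}\label{eq:def}
1-2p(x)\ge\rho^3\zeta_1/(168\sqrt d).
\end{equation}

Let $z=(s,y)\in\R^2\times\R^{d-2}$ be uniform subject to $x+z\in B(x,1)\cap\mathcal O$. If $x+z\in\widehat U$, then maximality of $x$ and $x'$ gives
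\[(\xi,g)\cdot z\le0,\qquad(\xi+\zeta,g)\cdot z\le(\xi+\zeta,g)\cdot(x'-x)\le2\rho\zeta_1.\]
Hence $g\cdot y\le-\phi(s)$, where $\phi(s)=\xi\cdot s+(\zeta\cdot s-2\rho\zeta_1)_+$.

Let $z^*=(s^*,y^*)$ be obtained by changing the sign of each $z_i$ with $|z_i|\le x_i$. This involution preserves the distribution of $z$, and $z+z^*\ge0$ coordinatewise. Let $F$ be the distribution function of $g\cdot y$ given $s$. It depends only on $\|s\|$, and has the following properties.
\begin{itemize}
\item $F(t)+F(-t)\le1$, by the involution $y\mapsto y^*$.
\item $F$ is log-concave and $F(\sqrt d)=1$.
\item If $\|s\|\le1/2$, then $F$ is $2d$-Lipschitz. Indeed, $g\cdot y$ has range of length at least $1/2$ on a convex body of dimension less than $d$, and this body contains the double cone over its largest section.
\end{itemize}
Put $a=\phi(s)$ and $b=\phi(s^*)$. Then $2p(x)\le\EE[F(-a)+F(-b)]$. Since $a+b\ge0$, the integrand is always at most $1$.

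Now let $s\in Q=[4\rho,5\rho]\times[0,\rho]$. Then $a+b\ge h:=\rho\zeta_1$ and $|a|,|b|\le18\rho$, so $F(\pm b)\le0.6$. If $F(b)\le1/4$, the integrand is at most $0.85$. Otherwise, log-concavity at the points $b-h<b<\sqrt d$ gives
\[F(-a)\le F(b-h)\le F(b)^{1+h/(2\sqrt d)}\le F(b)-h/(24\sqrt d).\]
In both cases the integrand is at most $1-h/(24\sqrt d)$.

The volume of the slice over $s$ is largest at $s=0$, and by scaling it is at least half as large on $Q$. Hence $\PP[s\in Q]\ge\rho^2/7$. This proves \eqref{eq:def}.

Tile $\R^2$ with squares $q$ of side $\rho$. Let $m_q$ be the area of the set of $\xi\in[1,2]^2$ for which the first two coordinates of $x(\xi)$ lie in $q$. Then $\sum_qm_q=1$. If $m_q>0$, this set contains two points at $\ell_\infty$-distance at least $\sqrt{m_q}/2$. After exchanging these points or the two coordinates if necessary, \eqref{eq:def} gives a maximiser $x_q$ over $q$ with
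\[\lambda(x_q):=1/2-p(x_q)\ge\rho^3\sqrt{m_q}/(672\sqrt d).\]
Split the squares into at most $9/\rho^2$ classes, so that squares in one class are more than $2$ apart. Some class has $\sum m_q\ge\rho^2/9$. Let $X$ consist of its points $x_q$. With this choice of $\lambda$, each bracket in \eqref{eq:add} equals $1-\cosh\lambda+2\lambda\sinh\lambda\ge\lambda^2$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Suppose that the conclusion fails, and take the cohesive set $U$ from Lemma~\ref{lem:local}. Its rescaled diameter is bounded, so the function $\lambda$ from Lemma~\ref{lem:curv} is bounded. Since $\theta(x)\ge2^{-d}\theta\ge d^{-d/2}$, inequality \eqref{eq:budget} gives $c_0d^{-9}\le C^{-d}+o(1)$. This is false for all $d\ge3$ when $C$ is a large absolute constant.
\end{proof}

\subsection{Connectivity is born resilient in high dimension}

At the hitting time we need an exact comparison with the cost of an isolated vertex near a face of the cube.

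\begin{proposition}\label{prop:cost}
Let $d$ be sufficiently large, and let $U\subseteq\mathcal O$ be finite with diameter $D>0$. There is $\lambda$, bounded in terms of $d$ and $\max\{D,1/D\}$, such that
\begin{equation}\label{eq:goal}
\Phi(U,\lambda)\ge j(U)2^{1-d}\theta+2^{-d-3}\theta D_*^2.
\end{equation}
\end{proposition}

\begin{proof}
Put $j=j(U)$ and $\vartheta=2^{j-d}\theta$. Let $I$ be the set of the $d-j$ coordinates not counted by $j(U)$. By \eqref{eq:vol}, $\theta(x)\ge\vartheta$ on $U$. Since $2^{j-1}\ge j$, it suffices to obtain $\Phi\ge(1+D_*^2/8)\vartheta$. It also suffices to obtain $\Phi\ge(2d+1)2^{-d}\theta$. If $j\ge d/4$, the latter follows from Lemma~\ref{lem:curv}. So assume $|I|\ge3d/4$ and $1,2,3\in I$.

Put $a=2^{-23}$. For every set $I'$ of at least $d/2$ coordinates,
\begin{equation}\label{eq:thin}
\Big|\Big\{z\in B(0,1):\sum_{i\in I'}|z_i|\le a\sqrt d\Big\}\Big|\le2^{-4d}\theta.
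\end{equation}
Indeed, each such $z$ has at least $k=\lceil d/4\rceil$ coordinates of absolute value at most $4a/\sqrt d$. The volume is therefore at most $2^d(8a/\sqrt d)^k\theta_{d-k}\le2^d(8a)^k\theta$. Let $\sigma=\max_{x\in U}\sum_{i\in I}x_i$.

\smallskip\noindent\emph{Case 1: $D\le1/4$ or $\sigma\le1$.}
Choose $u,v\in U$ at distance $D$. Put $A=(B(u,1)\cup B(v,1))\cap\mathcal O$ and $s=|A\cap\widehat U|$. If $D\le1/4$, then $s\le\theta D^d$. If $\sigma\le1$, then $\sum_{i\in I}|z_i|\le2$ for every difference $z$ of two points of $\widehat U$, so $s\le2^{1-4d}\theta$ by \eqref{eq:thin}. In either case we may assume that $s\le\vartheta D_*^6/512$: use the first bound when $D\le1/4$ and the second otherwise.

Inequality \eqref{eq:two} with $\mathcal C=\{z:z_i\ge0\text{ for all }i\in I\}$ gives $|A|\ge(1+D_*^2/2)\vartheta$. Let $t=D_*^2/8$, and set $\lambda=\log(1/t)$ on $\{u,v\}$ and $\lambda=0$ elsewhere. Then
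\[\Phi\ge(1-t)|A|-s/t^2\ge(1+3D_*^2/16)\vartheta.\]

\smallskip\noindent\emph{Case 2: $\sigma>1$.}
Apply Lemma~\ref{lem:curv} with $g$ the indicator of $I\setminus\{1,2\}$, obtaining $X$. Call a coordinate $i\in I$ \emph{large} for $x$ if $x_i>a/(8\sqrt d)$.

Suppose first that every $x\in X$ has more than $a^2d/16$ large coordinates. By concavity, $\psi(a/(8\sqrt d))\ge3a/64$. Thus \eqref{eq:vol} gives $\theta(x)\ge e^{c'd}2^{-d}\theta$ on $X$, for an absolute constant $c'>0$. Lemma~\ref{lem:curv} then gives $\Phi\ge(2d+1)2^{-d}\theta$.

Otherwise, some $x\in X$ has at most $a^2d/16$ large coordinates. It maximises a linear form $f$ whose coefficients lie in $[1,2]$ on $I$ and vanish elsewhere. Since $f\cdot x\ge\sigma>1$, we have $\sum_{i\in I}x_i\ge1/2$. So \eqref{eq:vol} gives $\theta(x)\ge\sqrt2\,\vartheta$.

Let $I'$ be the set of coordinates in $I$ which are not large for $x$. If $x+z\in B(x,1)\cap\widehat U$, then $f\cdot z\le0$ and $|z_i|\le z_i+2x_i$ for all $i$. By the Cauchy--Schwarz inequality,
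\[\sum_{i\in I'}|z_i|\le\sum_{i\in I'}(f_iz_i+4x_i)\le2\sum_{i\in I\setminus I'}|z_i|+\frac{a\sqrt d}2\le a\sqrt d.\]
Hence $p(x)\le2^{-3d}$ by \eqref{eq:thin}. Taking $\lambda=3$ at $x$ and $\lambda=0$ elsewhere, \eqref{eq:add} gives $\Phi\ge0.9\,\theta(x)\ge5\vartheta/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Assume the conclusions of Lemmas~\ref{lem:small} and~\ref{lem:local}. Suppose that $G(r)$ has no isolated vertex but has a disconnected $(1/2+\eps)$-subgraph. Then $r_0\le r=O(r_0)$, and there is a cohesive set $U$ of diameter $O(r)$. Since no vertex is isolated, $|U|\ge2$.

Choose $u,v\in U$ at maximum distance. By cohesion, $B(u,r)\cup B(v,r)$ contains at most $4|U|$ vertices, while $B(v,\|u-v\|)$ contains $U$. So Lemma~\ref{lem:small}(ii) gives $\|u-v\|>\eta r_0$. The rescaled diameter of $U$ thus lies between two positive constants, and Proposition~\ref{prop:cost} supplies a bounded $\lambda$.

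By the definition of $r_0$, we have $\log n/(nr^d)\le d2^{1-d}\theta+o(1)$. Hence \eqref{eq:budget} gives $\Phi(U,\lambda)\le j(U)2^{1-d}\theta+o(1)$. This contradicts \eqref{eq:goal}.
\end{proof}

\subsection{Connectivity is not born resilient in dimension three}

Along a sphere of radius $Ar$, a change of density of order $1/A$ compensates for the curvature. In dimension three its cost stays bounded as $A\to\infty$, and the limit is small enough for the configuration to occur.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The expected number of isolated vertices is at most $\sum_{j=0}^3n^{j/3-2^{j-2}+o(1)}=o(1)$.

Measure lengths in units of $r$. Let $A$ be large, and then let $\tau>0$ be small. Put $k(t)=(1-t^2)_+$ and $\alpha=\int_\tau^1tk(t)\,dt/\int_\tau^1k(t)\,dt$, so that $\alpha\to3/8$ as $\tau\to0$. Define a radial density by
\[h(A+t)=\begin{cases}0&\text{if }|t|\le\tau,\\1-\alpha\operatorname{sign}(t)/(A+t)&\text{if }\tau<|t|\le1,\\1&\text{if }|t|>1.\end{cases}\]

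Let $\|x\|=A+y$ with $|y|\le1$. The sphere of radius $A+t$ about the origin meets $B(x,1)$ in area $\pi(A+t)k(y-t)/(A+y)$. Hence the $h$-mass of $B(x,1)$ inside $B(0,A)$, minus its mass outside, equals
\[\frac\pi{A+y}\Big(-A\int_{-\tau-y}^{-\tau+y}k(t)\,dt+E(y)\Big),\qquad E(y)=\int_{|t|>\tau}\big(\alpha\one_{|t|\le1}-|t|\big)k(y-t)\,dt.\]
By the choice of $\alpha$, we have $E(0)=0$, and $E$ is Lipschitz on $[-1,1]$ with an absolute constant. The first integral has the sign of $y$ and absolute value $\Omega(|y|)$. So, for large $A$, there is $\eps>0$ such that each $x$ with $\tau\le|y|\le1$ has at least a $(1/2+2\eps)$-proportion of this mass on its own side of the sphere. Points with $|y|>1$ have no neighbours on the other side.

Consider a Poisson process of intensity $nr^3h$ on $B(0,A+2)$. Let $\mathcal E$ be the event that $B(0,A)$ contains a point, and that every point within distance $1$ of the sphere has at least a $(1/2+\eps)$-proportion of its neighbours on its own side. By the law of large numbers on a fine fixed grid, $\mathcal E$ has probability $1-o(1)$.

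The log-likelihood ratio of this process with respect to intensity $nr^3$ is $(J+o(1))nr^3$ in probability, where
\[J=\int_{\R^3}(h\log h-h+1)=4\pi\alpha^2+O(1/A)+O(\tau A^2).\]
So $J$ can be made arbitrarily close to $9\pi/16$. Since $nr^3=3\log n/(2\pi)$, the quantity $Jnr^3/\log n$ is then close to $27/32$. By a change of measure, $\mathcal E$ has probability at least $n^{-0.9}$ under intensity $nr^3$.

Place $\lceil n^{0.95}\rceil$ disjoint balls of radius $(A+2)r$ in the cube. Their total volume $v$ is $o(1)$. The total variation distance between $\mathrm{Bin}(n,v)$ and $\mathrm{Po}(nv)$ is at most $v$, so the points of $V$ in these balls a.a.s.\ coincide with a Poisson process under a suitable coupling. By independence, a.a.s.\ $\mathcal E$ holds in one of the balls. Deleting the edges which cross the corresponding sphere leaves a disconnected $(1/2+\eps)$-subgraph.
\end{proof}

\end{document}
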